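\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\loc}{L^1_{\mathrm{loc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\He}{He}

\title[Zeros of Hermite Wronskians]{Large-degree zero distribution of Hermite Wronskians for Young diagrams of arbitrary shape}
\author{Claude}
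\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polynomials behind the rational Painlev\'e-IV solutions are Wronskians of Hermite polynomials indexed by two special families of Young diagrams. Felder, Hemery, and Veselov asked how the zeros of such a Wronskian are related to its diagram in general. We answer this question in the large-degree limit for every bounded limit shape, under an arithmetic condition on the diagrams. The condition holds for the lattice approximations of any shape whose boundary has irrational slope almost everywhere, for their doubles, and for all diagrams with few corners. The rescaled zeros converge to a measure that depends only on the shape, determines the shape, and is computed from an obstacle problem for maps into a tripod. For shapes bounded by a convex graph the measure is explicit. Its support is obtained from the diagram by replacing integrals with half-integrals, and its density is the hook length divided by $4\pi$. Without the arithmetic condition, the potential of this measure is still a sharp upper bound.
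\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\He_n$ be the monic Hermite polynomials for the weight $\ee^{-x^2/2}$. A partition $\lambda$ with at most $\ell$ parts determines the polynomial
\begin{equation}\label{eq:W}
W_\lambda(x):=\frac{\Wr(\He_{n_1},\dots,\He_{n_\ell})(x)}{\prod_{i<j}(n_j-n_i)},\qquad n_i:=\lambda_{\ell+1-i}+i-1,
\end{equation}
which is monic of degree $|\lambda|$ and independent of $\ell$. These polynomials describe all monodromy-free rational extensions of the harmonic oscillator \cite{Oblomkov}, complex equilibria of the Calogero-Moser system \cite{FV}, and the rational solutions of the $A_{2n}$ Painlev\'e systems \cite{GGM}. For Painlev\'e-IV the relevant diagrams are rectangles and $3$-cores, which give the generalized Hermite and generalized Okamoto polynomials \cite{NY}. Their zeros fill the curvilinear rectangles and triangles analyzed by Buckingham and Miller \cite{BM}.

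Felder, Hemery, and Veselov \cite{FHV} asked how the zeros of $W_\lambda$ are related to a general diagram. They observed numerically that when each box of $\lambda$ is replaced by a $2\times2$ block, the zeros in each quadrant form a distorted picture of $\lambda$. They also pointed out that no such relation can hold without restriction, since the staircase $(n,n-1,\dots,1)$ gives $W_\lambda=x^{|\lambda|}$. This paper identifies the distortion for large diagrams and gives a condition that excludes examples like the staircase.

The Riemann-Hilbert analysis of \cite{BM} rests on a Lax pair of fixed degree, which is not available for a curved diagram. We work instead with three solutions of a Schr\"odinger equation, regarded as entire functions of the spectral parameter. Their growth rates are compared with an energy-minimizing map into a tripod. The comparison is elementary except at real points where the map sits at the vertex of the tripod. There the fine structure of $\lambda$ matters, and it is controlled by a rigidity lemma (Lemma~\ref{lem:rigid}).

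The rest of the introduction sets up the scaling, states the results, and defines the three solutions. Section~\ref{sec:large} estimates them for large values of the spectral parameter, and Section~\ref{sec:obstacle} treats the variational problem. The comparison is carried out in Section~\ref{sec:compare} and applied to $W_\lambda$ in Section~\ref{sec:W}. Section~\ref{sec:explicit} contains the explicit solutions. Two auxiliary proofs are placed in appendices.

\subsection{Scaling formalism}
We encode $\lambda$ by its \emph{Maya diagram} $M:=\Z_{<0}\cup\{n_1,\dots,n_\ell\}$, and we call the $n_i$ the \emph{degrees} of $M$. Fix $L>0$ and let $N\to\infty$ through a sequence of integers. All degrees will lie in $[0,LN]$.

A \emph{profile} is a measurable function $\rho:\R\to[0,1]$ equal to $1$ on $(-\infty,0)$ and to $0$ on $(L,\infty)$. A sequence $M_N$ \emph{has profile} $\rho$ if $N^{-1}\sum_{n\in M_N}\delta_{n/N}\to\rho\,\dd t$ vaguely. Its Young diagrams, shrunk by the factor $N$, then approach the \emph{Young domain}
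\begin{equation}\label{eq:Omega}
\Omega_\rho:=\bigcup_t\,[0,\mathsf c(t)]\times[0,\mathsf r(t)],\qquad
\mathsf c(t):=\int_{-\infty}^t(1-\rho),\qquad \mathsf r(t):=\int_t^\infty\rho .
\end{equation}
Every bounded region of the quadrant lying under a nonincreasing graph arises in this way, up to its boundary and the axes. Put
\[
m:=\int_0^L\rho,\qquad \mathcal A:=\iint_{a<b}(1-\rho(a))\rho(b)\,\dd a\,\dd b .
\]
Here $\mathcal A$ is the area of $\Omega_\rho$, and we assume $\mathcal A>0$. The rescaled polynomial, its potential, and its zero-counting measure are
\[
P_M(y):=N^{-|\lambda|/2}W_\lambda(\sqrt N\,y),\qquad U_N:=N^{-2}\log|P_{M_N}|,\qquad \mu_N:=\frac{\Delta U_N}{2\pi}=N^{-2}\sum_{P_{M_N}(a)=0}\delta_a .
\]
Since $W_\lambda$ is real and either even or odd, it suffices to consider $y=X+\ii Y$ in the quadrant $X,Y>0$.

\begin{definition}\label{def:regular}
A sequence $M_N$ with profile $\rho$ is \emph{regular} if both of the following hold.
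\begin{itemize}
\item[(R1)] For all integers $p\ge1$ and $a$, \ $N^{-1}\sum_{n\in M_N\cap(a+p\Z)}\delta_{n/N}\to p^{-1}\rho\,\dd t$ vaguely.
\item[(R2)] For almost every $t$,
\[
\inf_{p\ge1}\ \limsup_{r\downarrow0}\ \limsup_{N\to\infty}\ \frac{\#\{n\in M_N:\ n+p\notin M_N,\ |n-Nt|\le rN\}}{2rN}=0 .
\]
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:examples}
The following sequences are regular.
\begin{enumerate}
\item Any sequence with profile $\rho$ whose partitions have $o(N)$ distinct parts. Such sequences exist for every $\rho$.
\item The diagrams formed by the unit boxes contained in $N\Omega_\rho$, provided that for almost every $t$ the number $\rho(t)$ is $0$, $1$, or irrational.
\item The doubles of a regular sequence, in the sense of \cite{FHV}, with $N$ replaced by $2N$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:examples}. The boundary of $\Omega_\rho$ has slope $-\rho/(1-\rho)$. Hence (2) covers every boundary made of finitely many strictly convex or strictly concave arcs. It also covers \emph{every} Young domain after a horizontal stretch by any factor outside a countable set.

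\subsection{Results}
\subsubsection{Related literature}
For rectangles with both sides large, Buckingham \cite{Buckingham} found the zero-free region, and Masoero and Roffelsen \cite{MR} located the zeros in the bulk and computed their density. Buckingham and Miller \cite{BM} treated rectangles and $3$-cores together. For those shapes these papers are much more precise than ours, since they resolve individual zeros.

For other diagrams, the asymptotic results known to us keep part of the partition fixed. They concern two-row diagrams \cite{FHV}, one growing row \cite{KM}, or a growing $2$-core with fixed $2$-quotient \cite{BDS}. Bounds for real and imaginary zeros are given in \cite{GG}.

Several ideas used below have precedents. Passing from linear relations among entire functions to relations among subharmonic limits is the method of Eremenko and Sodin \cite{ES}. Harmonic maps to trees \cite{GS} are known to govern rank-two WKB problems \cite{KNPS}, and tripod-valued minimizers occur in segregation problems \cite{CTV}. The arguments of Section~\ref{sec:obstacle} adapt standard ones from that theory. An impenetrable real axis is analogous to the spike in the max-min problem of Kamvissis and Rakhmanov \cite{KR}. The first step in the proof of Lemma~\ref{lem:rigid} uses a Casoratian, as in the difference Stothers-Mason theorem \cite{IKLT}.

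\subsubsection{The limiting distribution}
The \emph{tripod} is
\[
\mathbb T:=\{(v_1,v_2,v_3)\in[0,\infty)^3:\ v_iv_j=0\text{ for }i\ne j\}.
\]
On $\mathbb T$ we use the functions
\[
b_j:=v_1+v_2+v_3-2v_j,\qquad \gamma:=v_1-v_2 .
\]
Given $y$, set
\begin{equation}\label{eq:theta}
\theta(E):=2\Re\big(y\sqrt{-E}\big)-\pi|\Im E| .
\end{equation}
Define a map $g$ into $\mathbb T$ by
\begin{equation}\label{eq:g}
g(E):=\begin{cases}(\theta^+,\theta^-,0),&\Im E<0,\\
(\theta^+,0,\theta^-),&\Im E>0,\ \Re E\le0,\\
(0,\theta^+,\theta^-),&\Im E>0,\ \Re E>0,\end{cases}
\end{equation}
where $\theta^\pm:=\max(\pm\theta,0)$. For large $|E|$ this extends to a continuous map. Let $\D_R$ be the disk $|E|<R$, and for large $R$ put
\begin{equation}\label{eq:I}
I_R(\rho;y):=\min\left\{\frac12\int_{\D_R}|\nabla f|^2-2\pi\int_{-R}^R\rho\,\gamma(f)\,\dd t\right\}.
\end{equation}
The minimum is taken over $f\in H^1(\D_R;\mathbb T)$ with $f=g$ on $\partial\D_R$ and $v_3(f)=0$ in the lower half-disk.

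\begin{theorem}[Universal limit]\label{thm:main}
Let $M_N$ be regular with profile $\rho$. Then $U_N$ converges in $\loc(\C)$ to a subharmonic function $U_\rho$, and $\mu_N$ converges weakly to the measure $\mu_\rho:=\Delta U_\rho/2\pi$, which has mass $\mathcal A$. For almost every $y$ in the quadrant,
\begin{equation}\label{eq:U}
U_\rho(y)=\frac m4\Re(y^2)+c_\rho+\frac1{4\pi}\lim_{R\to\infty}\big[I_R(\rho;y)-I_R(\mathbf 1_{(-\infty,0)};y)\big],
\end{equation}
where
\[
c_\rho:=\frac12\int_0^L(t\log t-t)\rho(t)\,\dd t-\frac14\int_0^L\!\!\int_0^L\log|t-t'|\,\rho(t)\rho(t')\,\dd t\,\dd t' .
\]
The Young domain $\Omega_\rho$ and the measure $\mu_\rho$ determine each other.
\end{theorem}

\subsubsection{The hook-length law}
Suppose that $\rho$ is nonincreasing, which means that $\Omega_\rho$ lies under a convex graph. Replace the integrals in \eqref{eq:Omega} by Abel half-integrals:
\begin{equation}\label{eq:XY}
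\sX(t):=\int_{-\infty}^t\frac{1-\rho(a)}{\sqrt{t-a}}\,\dd a,\qquad \sY(t):=\int_t^\infty\frac{\rho(b)}{\sqrt{b-t}}\,\dd b .
\end{equation}
For $X,Y\neq0$ there are unique numbers $\alpha(X)$ and $\beta(Y)$ with $\sX(\alpha)=|X|$ and $\sY(\beta)=|Y|$. Let $\mathcal K_\rho$ be the closure of $\{X+\ii Y:\alpha(X)<\beta(Y)\}$. In the quadrant, $\mathcal K_\rho$ is bounded by the curve $(\sX(t),\sY(t))$, just as $\Omega_\rho$ is bounded by $(\mathsf c(t),\mathsf r(t))$.

\begin{theorem}[Hook-length law]\label{thm:hook}
If $\rho$ is nonincreasing, then
\[
\dd\mu_\rho=\frac{\beta(Y)-\alpha(X)}{4\pi}\,\mathbf 1_{\mathcal K_\rho}\,\dd X\,\dd Y .
\]
\end{theorem}

The box in column $N\mathsf c(\alpha)$ and row $N\mathsf r(\beta)$ has hook length $N(\beta-\alpha)+o(N)$. Thus the map $(\mathsf c(\alpha),\mathsf r(\beta))\mapsto\sX(\alpha)+\ii\sY(\beta)$ carries the diagram onto the zero region in the quadrant. It sends rows to horizontal lines and columns to vertical lines, and the density of zeros at the image of a box is its rescaled hook length divided by $4\pi$.

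\begin{example}
Let $\lambda$ consist of the boxes in a right triangle of width $aN$ and height $bN$, with $a/b$ irrational. The rescaled zeros fill the ellipse with semiaxes $a':=2a/\sqrt{a+b}$ and $b':=2b/\sqrt{a+b}$. Their density is $\frac{a+b}{4\pi}\big(1-(X/a')^2-(Y/b')^2\big)$.
\end{example}

\subsubsection{Arbitrary sequences}
\begin{theorem}[Extremality]\label{thm:all}
Let $M_N$ be any sequence with profile $\rho$. Then $U_N$ is precompact in $\loc(\C)$, and every subharmonic limit $U$ satisfies $U\le U_\rho$. If $\rho$ is nonincreasing, then $U=U_\rho$ outside $\mathcal K_\rho$, and any neighborhood of $\mathcal K_\rho$ contains all but $o(N^2)$ zeros of $P_{M_N}$.
\end{theorem}

Both the bound and the region are sharp, by Theorems~\ref{thm:main} and \ref{thm:hook} and Proposition~\ref{prop:examples}(1).

\begin{remark}
The staircase shows that (R1) cannot be omitted. The generalized Okamoto polynomials $Q_{N,N}$ show that it is not enough to require (R1) for $p=2$. They satisfy (R2), and their profile is $\frac23$ on $(0,3)$ and $\frac13$ on $(3,6)$. In the variable $\sqrt{3/2}\,y$ of \cite{BM}, the region $\mathcal K_\rho$ extends along the real axis to $2+\sqrt2\approx3.41$. The actual zero region ends at $(36+24\sqrt3)^{1/4}\approx2.97$ \cite[Corollary 1]{BM}. We do not know whether (R2) can be omitted.
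\end{remark}

\subsection{Representation by a Stokes relation}
Let $D_\nu$ be the parabolic cylinder function, so that $D_n=\ee^{-x^2/4}\He_n$. The equation $-\psi''+(\frac14x^2-\frac12)\psi=\nu\psi$ has the solutions
\[
\psi_1:=D_\nu(x),\qquad \psi_{2}:=\ee^{-\ii\pi(\nu+1)/2}D_{-\nu-1}(-\ii x),\qquad \psi_{3}:=\ee^{\ii\pi(\nu+1)/2}D_{-\nu-1}(\ii x).
\]
By \cite[\S12.2]{DLMF}, $\Wr(\psi_1,\psi_2)=1$ and
\begin{equation}\label{eq:connection}
\psi_{2,3}=\frac{\Gamma(-\nu)}{\sqrt{2\pi}}\big(D_\nu(-x)-\ee^{\mp\ii\pi\nu}D_\nu(x)\big),\qquad \psi_2-\psi_3=\frac{-\ii\sqrt{2\pi}}{\Gamma(1+\nu)}\psi_1 .
\end{equation}
List the degrees of $M$ in any order, and put
\[
\mathcal W_k:=\Wr(D_{n_1},\dots,D_{n_k}),\qquad q_k:=\Big(\log\frac{\mathcal W_k}{\mathcal W_{k-1}}\Big)',\qquad V_k:=\tfrac14x^2-\tfrac12-2(\log\mathcal W_k)'',
\]
with $\mathcal W_0=1$. By Crum's theorem \cite{Crum}, if $\psi$ solves the above equation, then
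\[
\chi_k:=(\partial_x-q_k)\cdots(\partial_x-q_1)\psi=\Wr(D_{n_1},\dots,D_{n_k},\psi)/\mathcal W_k
\]
solves $-\chi''+V_k\chi=\nu\chi$. From $q_k'+q_k^2=V_{k-1}-n_k$ and $V_k=V_{k-1}-2q_k'$ we get
\begin{equation}\label{eq:chain}
q_k^2=\tfrac12(V_{k-1}+V_k)-n_k,\qquad
\begin{pmatrix}\chi_k\\ \chi_k'\end{pmatrix}=\begin{pmatrix}-q_k&1\\ q_k^2+n_k-\nu&-q_k\end{pmatrix}\begin{pmatrix}\chi_{k-1}\\ \chi_{k-1}'\end{pmatrix}.
\end{equation}
Write $\mathcal D\psi:=\chi_\ell$. We exclude once and for all the countably many $y$ at which some $P_M$ vanishes. For $x=\sqrt N y$, define the entire functions of $\nu$
\[
\sigma_1:=\frac{N^{(\ell-\nu)/2}\,\mathcal D\psi_1}{\prod_i(\nu-n_i)},\qquad \sigma_{2,3}:=N^{(\nu-\ell)/2}\,\mathcal D\psi_{2,3},\qquad
S:=\frac{-\ii\sqrt{2\pi}\,N^{\nu-\ell}}{\Gamma(1+\nu)}\prod_i(\nu-n_i).
\]
They satisfy the Stokes relation
\begin{equation}\label{eq:Stokes}
\sigma_2-\sigma_3=S\sigma_1 .
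\end{equation}
The multiplier $S$ has simple zeros exactly at the points of $M$. For an integer $k\notin M$,
\begin{equation}\label{eq:ratio}
\sigma_1^M(k)=\ee^{-Ny^2/4}\frac{P_{M\cup\{k\}}(y)}{P_M(y)},\qquad \sigma_1^M(k)\,\sigma_2^{M\cup\{k\}}(k)=N^{-1/2}.
\end{equation}
The first identity is \eqref{eq:W}. The second holds because the matrix in \eqref{eq:chain} has determinant $\nu-n_k$, so that $\Wr(\mathcal D\psi_1,\mathcal D\psi_2)=\prod_i(\nu-n_i)$. Consequently \emph{upper} bounds for $\sigma_1$ and $\sigma_2$ yield two-sided bounds for ratios of Wronskians.

\subsection{Notation}
We write $\nu=NE$ and $\varsigma:=\operatorname{sgn}\Im E$. The open upper half-plane is $\C_+$, and $\D_R^+:=\D_R\cap\C_+$. Roots and logarithms are principal. If $M_N$ has profile $\rho$, Stirling's formula shows that $N^{-1}\log|S(NE)|$ tends in $\loc$ to the continuous function
\[
h(E):=h_0(E)+\int_0^L\log|E-t|\,\rho(t)\,\dd t,\qquad h_0(E):=\Re(E-E\log E).
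\]
Its Laplacian is the measure $2\pi\rho\,\dd t$ on $\R$. To a map into $\mathbb T$ we attach the functions
\begin{equation}\label{eq:uj}
u_1:=\tfrac12(b_1-h),\qquad u_2:=\tfrac12(b_2+h),\qquad u_3:=\tfrac12(b_3+h).
\end{equation}
Note that $u_1+u_2=v_3$.

We use the following standard facts \cite[\S3.2]{Hormander}. A sequence of subharmonic functions $w_N$ that is locally bounded above has a subsequence that either tends to $-\infty$ locally uniformly or converges in $\loc$ to a subharmonic function $w$. In the second case it also converges in $L^1$ on circles. Moreover $\limsup\sup_K(w_N-\varphi)\le\sup_K(w-\varphi)$ for compact $K$ and continuous $\varphi$ (Hartogs' lemma). Finally, every point at which a subharmonic function is finite is a Lebesgue point.

\section{Asymptotic analysis of $\sigma_j$ for sufficiently large $|E|$}\label{sec:large}

\subsection{Size of the Darboux chain}
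For a Maya diagram with ordered degrees, put
\[
Q(y):=N^{-3/2}\sum_{k=1}^\ell|q_k(\sqrt Ny)| .
\]

\begin{lemma}\label{lem:Q}
On each bounded set, the $L^{3/2}$ norm of $Q$ is bounded by a constant depending only on the set and on $L$.
\end{lemma}

\begin{proof}
We have
\[
N^{-1}V_k(\sqrt Ny)=\tfrac14y^2+\frac{k-\frac12}{N}+\frac2{N^2}\sum_a\frac1{(y-a)^2},
\]
where $a$ runs over the $O(N^2)$ rescaled zeros of $\mathcal W_k$. The Beurling transform is of weak type $(1,1)$ \cite[Chapter II]{Stein}. Apply this after spreading each point mass over a tiny disk, which does not change the transform outside that disk. It follows that the last term exceeds $\kappa$ in modulus on a set of area $O(1/\kappa)$. By \eqref{eq:chain}, the functions $q_k/\sqrt N$ are therefore locally bounded in weak $L^2$, and hence in $L^{3/2}$. Now sum over $k$.
\end{proof}

\subsection{Growth estimates}
\begin{lemma}\label{lem:growth}
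There are $R_0>2L$ and $C$, depending only on $y$ and $L$, with the following property. If $M_N$ has profile $\rho$, and $u_j$ is formed from the map $g$, then uniformly on compact subsets of $|E|\ge R_0/2$,
\begin{equation}\label{eq:growth}
N^{-1}\log|\sigma_j(NE)|\le u_j(E)+C(1+Q(y))|E|^{-1/2}+o(1),\qquad j=1,2,3 .
\end{equation}
Also, for every $M$ and $N$,
\begin{equation}\label{eq:crude}
N^{-1}\log|\sigma_j(NE)|\le C(1+Q(y)),\qquad |E|\le R_0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\|\chi\|:=\max(|\chi|,|\chi'|/\sqrt{|\nu|})$. By \eqref{eq:chain},
\[
\|\chi_k\|\le\sqrt{|\nu|}\,\exp\big(L/|E|+2|q_k|/\sqrt{|\nu|}\big)\,\|\chi_{k-1}\| .
\]
Also $h=h_0+m\log|E|+O(|E|^{-1})$. Multiplying over $k$ therefore reduces \eqref{eq:growth} to the case $\ell=0$, with $\|\psi_j\|$ in place of $|\psi_j|$.

Let $\Re\nu\le0$ and $F(x):=\frac14x^2-\nu-\frac12$. Suppose that $|x|\le|y|\sqrt N$ and that $|E|$ is large. On the half-line $x+s$, $s\ge0$, we have $|\arg F|\le\frac23\pi$ and $|F|\ge c(|\nu|+s^2)$. Hence $\Re\int\sqrt F$ increases along the half-line, and the integral of $|F^{-1/4}(F^{-1/4})''|$ over it is $O(1/|\nu|)$. The Liouville-Green theorem \cite[Chapter 6, Theorem 11.1]{Olver} then shows that the recessive solution $D_\nu$ is a constant multiple of $F^{-1/4}\exp(-\int_0^x\sqrt F)(1+O(1/|\nu|))$, with the corresponding bound on its derivative. The constant is fixed by $D_\nu(0)=2^{\nu/2}\sqrt\pi/\Gamma(\frac{1-\nu}2)$. Thus
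\begin{equation}\label{eq:PC}
\log\|D_\nu(x)\|\le\Re\big(\tfrac\nu2\log(-\nu)-\tfrac\nu2-x\sqrt{-\nu}\big)+O(N|E|^{-1/2})+O(1).
\end{equation}

Set
\[
e_1:=2N^{-1}\log\|N^{-\nu/2}\psi_1\|+h_0,\qquad e_{2,3}:=2N^{-1}\log\|N^{\nu/2}\psi_{2,3}\|-h_0 .
\]
We must show $e_j\le b_j(g)$, up to errors $O(|E|^{-1/2})+o(1)$. Up to such errors, \eqref{eq:PC}, \eqref{eq:connection}, and Stirling's formula give
\[
\begin{aligned}
&e_1\le-\theta,&&e_{2,3}\le\max(\theta,\,-\theta-2\pi|\Im E|\pm2\pi\Im E),&&\Re E\le0,\\
&e_1\le|\theta|,&&e_{2,3}\le\mp\varsigma\theta,&&\Re E\ge0 .
\end{aligned}
\]
Write $\sqrt{-E}=a-\ii\varsigma b$ with $a,b\ge0$. Then
\begin{equation}\label{eq:ab}
\theta=2Xa+2\varsigma Yb-2\pi ab,\qquad |\Im E|=2ab .
\end{equation}
For $\Re E\le0$ the number $a$ is large, so $\theta+2\pi|\Im E|\ge0$. For $\Re E\ge0$ the number $b$ is large, so $\theta\le0$ if $\varsigma=-1$. Comparison with \eqref{eq:g} now gives $e_j\le b_j(g)$ in all four quadrants.

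Finally, \eqref{eq:crude} follows from the same estimates on $|E|=R_0$ and the maximum principle.
\end{proof}

\section{Admissible maps and the obstacle problem}\label{sec:obstacle}

\begin{definition}
A continuous map $f:\overline{\D_R}\to\mathbb T$ is \emph{admissible} for $\rho$ if the following hold.
\begin{itemize}
\item[(A1)] $v_3=0$ for $\Im E\le0$, and $u_1,u_2$ are subharmonic in $\D_R$.
\item[(A2)] Outside a discrete subset of $\D_R^+$, each point of $\D_R^+$ has a neighborhood in which one $v_j$ vanishes identically and the difference of the other two is harmonic.
\item[(A3)] Either $v_3$ vanishes in a neighborhood of $(-R,R)$, in which case we call $f$ \emph{detached}, or
\begin{equation}\label{eq:reflect}
b_1(E)+\gamma(\overline E)\le0,\qquad b_2(E)-\gamma(\overline E)\le2\pi\Im E,\qquad E\in\D_R^+ .
\end{equation}
\end{itemize}
\end{definition}

Adding the inequalities \eqref{eq:reflect} gives $v_3\le\pi\Im E$ in $\D_R^+$.

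\begin{proposition}\label{prop:min}
For large $R$ the minimum in \eqref{eq:I} is attained, and every minimizer is admissible.
\end{proposition}

\begin{proof}
The homogeneous extension of degree one of $g|_{\partial\D_R}$ is a competitor. Existence follows from the direct method and the trace inequality. Let $f$ be a minimizer. At almost every point at most one $\nabla v_j$ is nonzero, so $|\nabla f|=|\nabla b_j|$ for each $j$.

\emph{Subharmonicity.} Let $\varphi\ge0$ be a test function. Replace $v_j$ by $(\varepsilon\varphi-b_j)^+$, and each other component $v_i$ by $(v_i-\varepsilon\varphi)^+$. This gives a map into $\mathbb T$ in which $b_j$ has become $b_j-\varepsilon\varphi$. It is a competitor if $j=1,2$, and also if $j=3$ and $\varphi$ is supported in $\D_R^+$. On the real axis $\gamma=b_2=-b_1$. Letting $\varepsilon\downarrow0$ yields
\[
\Delta b_1\ge2\pi\rho\,\dd t\ \text{ and }\ \Delta b_2\ge-2\pi\rho\,\dd t\ \text{ in }\D_R,\qquad \Delta b_3\ge0\ \text{ in }\D_R^+ .
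\]
This gives (A1), and shows that $\gamma$ is harmonic in the lower half-disk.

\emph{The inequalities \eqref{eq:reflect}.} Their left sides are subharmonic $H^1$ functions in $\D_R^+$ with zero trace on the diameter. By the weak maximum principle it suffices to check \eqref{eq:reflect} for $g$. By \eqref{eq:ab}, the first left side equals $-4Yb$ where $v_2=0$, and $4a(X-\pi b)$ where $v_2>0$. The second, after subtracting $2\pi\Im E$, equals $-4Xa$ where $v_1=0$, and $4b(Y-\pi a)$ where $v_1>0$. All four expressions are nonpositive where they are used.

\emph{Continuity.} A subharmonic $H^1$ function with continuous trace lies below the harmonic extension of that trace. Hence $b_1$ and $b_2$, extended by their boundary values, are upper semicontinuous on $\overline{\D_R}$. Since $0\le b_1+b_2\le2\pi(\Im E)^+$, both are continuous at every point of the closed lower half-disk. The trace of $b_3$ on $\partial\D_R^+$ is therefore continuous, so $b_3$ is upper semicontinuous on $\overline{\D_R^+}$. The identities $b_i=\max(-b_j,-b_k)$, for distinct $i,j,k$, hold at every point by the Lebesgue point property. They show that each $b_i$ is also lower semicontinuous.

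\emph{Local structure.} Variations of the independent variable inside $\D_R^+$ show that the Hopf differential $4\sum_j(\partial_Ev_j)^2\,\dd E^2$ is holomorphic. It is not identically zero, since $f$ is not constant on $\D_R^+$. Away from its zeros, choose a local coordinate $\xi+\ii\eta$ in which it equals $(\dd\xi+\ii\,\dd\eta)^2$. Then $\partial_\eta f=0$ and $|\partial_\xi f|=1$ almost everywhere. So the $b_j$ are convex functions of $\xi$ alone, and so are the $v_j=\frac12(b_i+b_k)$.

Where $v_j>0$, the function $v_j=-b_j$ is also concave, hence linear. Suppose instead that $f$ passes through the vertex at $\xi=0$. Then each $v_j$ is monotone on each side of $0$, so exactly one component is nonzero on each side, and it equals $|\xi|$. The two components differ, since $-|\xi|$ is not convex. This proves (A2).
\end{proof}

\section{Asymptotic analysis of $\sigma_j$ for bounded $E$}\label{sec:compare}

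The aim of this section is the following estimate.

\begin{proposition}\label{prop:compare}
Let $M_N$ have profile $\rho$, and suppose that $Q(y)=Q_N(y)$ is bounded for some ordering of the degrees. Let $R\ge R_0$, let $f$ be admissible for $\rho$ on $\overline{\D_R}$, and put $\eta:=\max_j\max_{\partial\D_R}|b_j(f)-b_j(g)|$. Assume that $M_N$ is regular or that $f$ is detached. Then, uniformly for $0\le t\le L$,
\[
N^{-1}\log|\sigma_j(Nt)|\le u_j(t)+\eta+C(1+Q_N(y))R^{-1/2}+o(1),\qquad j=1,2 .
\]
\end{proposition}

\subsection{Tangents along the real axis}
\begin{lemma}\label{lem:tangent}
Let $w$ be a difference of subharmonic functions near a real interval.
\begin{enumerate}
\item The restriction of $\Delta w$ to $\R$ is the distributional limit of $s^{-1}\big(w(t+\ii s)+w(t-\ii s)-2w(t)\big)\,\dd t$ as $s\downarrow0$.
\item For almost every real $t$, the functions $r^{-1}(w(t+rz)-w(t))$ converge in $\loc(\C)$, as $r\downarrow0$, to a continuous function $w^\bullet(z)$ that is real-linear on the upper and on the lower half-plane. The number
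\[
[w]:=w^\bullet(\ii)+w^\bullet(-\ii)
\]
is the density at $t$ of the absolutely continuous part of $\Delta w|_\R$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:tangent}. We call $w^\bullet$ the \emph{tangent} of $w$ at $t$. If $w\ge\widetilde w$ with equality at $t$, then $w^\bullet\ge\widetilde w^\bullet$.

\subsection{Rigidity of good approximations}
The next lemma concerns a quotient $B/A$ that approximates $S$ in the upper half-plane better than its numbers of zeros and poles would normally allow. It shows that such a quotient must have many zeros or many poles near the integers.

\begin{lemma}\label{lem:rigid}
Fix $0<\varrho<1$, $d_1,d_2\ge0$, $\varepsilon>0$, $\kappa>2\pi(d_1+d_2+4\varepsilon)$, and an integer $p\ge1$. Let $A,B,S$ be entire functions depending on a parameter $n\to\infty$. Suppose that the zeros of $S$ are simple and form a set $M\subset\Z$. Assume the following.
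\begin{enumerate}
\item[(i)] For $F=A,B,S$, the function $n^{-1}\log|F(nz)|$ tends in $\loc(\C)$ to $2\pi d\,(\Im z)^-$, with $d=d_1,d_2,\varrho$ respectively.
\item[(ii)] $n^{-1}\log|(B-SA)(nz)|\le-\kappa\Im z+o(1)$ locally uniformly in $\C_+$.
\item[(iii)] $\limsup n^{-1}\#\{k\in M:\ k+p\notin M,\ |k|\le sn\}\le2\varepsilon s$ for each $s>0$.
\item[(iv)] $n^{-1}\#\big(M\cap[1,n]\cap(a+p\Z)\big)\to\varrho/p$ for each integer $a$.
\end{enumerate}
Then
\[
\frac{d_1}{1-\varrho}+\frac{d_2}\varrho\ge1 .
\]
\end{lemma}

\begin{proof}
Write $\nu=nz$ and $G:=B/(SA)$. Call a quantity \emph{negligible} if it is uniformly $O(\ee^{-\Lambda n})$ for every fixed $\Lambda$.

\emph{Step 1: a Casoratian is negligible.} Let
\[
\mathcal C(\nu):=B(\nu+p)A(\nu)-B(\nu)A(\nu+p)\frac{S(\nu+p)}{S(\nu)} .
\]
The poles of $\mathcal C$ are simple and lie among the integers counted in (iii). The expression is unchanged when $B$ is replaced by $B-SA$. By (i), (ii), and Hartogs' lemma, on any fixed circle $|z|=s$ we have
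\[
n^{-1}\log|\mathcal C|\le2\pi(d_1+d_2)(\Im z)^--\kappa(\Im z)^++n^{-1}\log^+\left|\frac{S(\nu+p)}{S(\nu)}\right|+o(1).
\]
By (i), the logarithmic term tends to zero in $L^1$ of the circle.

Apply the Poisson-Jensen inequality in $|z|<s$, $s>10$, at a point with $|z|\le5$ and $\Im z\ge1$. The Poisson integral of the first two terms is $s(2d_1+2d_2-\kappa/\pi)+O(1)$, which is at most $-8\varepsilon s+O(1)$. Here $O(1)$ is independent of $s$. The Green function with real pole $a$ is at most $\log(2s/|z-a|)$, and $|z-a|\ge\max(1,|a|/5)$. So by (iii) the poles contribute at most
\[
2\varepsilon\int_0^s\log(10s/a)\,\dd a+o(1)\le7\varepsilon s+o(1).
\]
Since $s$ is arbitrary, $\mathcal C$ is negligible for $|z|\le5$, $\Im z\ge1$.

\emph{Step 2: long shifts.} By (i) and the Poisson-Jensen formula, each $F\in\{A,B,S\}$ has $O(n)$ zeros $nz_i$ with $|z_i|<7$, and
\begin{equation}\label{eq:lower}
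\log|F(nz)|\ge-O(n)-\sum_i\log^+\frac1{|z-z_i|},\qquad|z|\le6 .
\end{equation}
Use $|z-z_i|\ge|\Im z-\Im z_i|$ and average over $\Im z\in[1,2]$. This gives a horizontal segment $|\Re z|\le4$, at a height in $[1,2]$, on which $|A|,|S|\ge\ee^{-O(n)}$. On the part $|\Re z|\le3$ of this segment,
\[
G(\nu+p)-G(\nu)=\frac{\mathcal C(\nu)}{S(\nu+p)A(\nu+p)A(\nu)}
\]
is negligible. By summation, $G(\nu+jp)-G(\nu)$ is negligible on the part $|\Re z|\le2$, uniformly for $|jp|\le n$. The same is then true of the entire functions
\[
\mathcal C_j(\nu):=B(\nu+jp)S(\nu)A(\nu)-B(\nu)S(\nu+jp)A(\nu+jp).
\]
These are bounded by $\ee^{O(n)}$ for $|z|\le6$. The two-constants theorem gives $\Lambda_n\to\infty$ such that $|\mathcal C_j|\le\ee^{-\Lambda_nn}$ for $|z|\le2$ and $|jp|\le n$.

\emph{Step 3: counting zeros.} For an integer $k\in[1,n]$ and $\delta\in(\frac14,\frac12)$, let $c_k$ be the circle $|\nu-k|=\delta$. On $c_k$ we have $|z-z_i|\ge\big||nz_i-k|-\delta\big|/n$. The mean of $\log^+\big(n/\big||nz_i-k|-\delta\big|\big)$ over $k$ and $\delta$ is bounded by an absolute constant. By \eqref{eq:lower}, we can thus choose $\delta$ so that the mean over $k$ of $\sum_F\max_{c_k}\log^+(1/|F|)$ is $O(n)$.

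Call $k$ \emph{good} if $|A|,|B|,|S|\ge\exp(-\sqrt{\Lambda_n}\,n)$ on $c_k$. By Markov's inequality, all but $o(n)$ integers in $[1,n]$ are good. If $k$ and $k+jp$ are both good, then on $c_k$
\[
\left|\frac{G(\nu+jp)}{G(\nu)}-1\right|=\left|\frac{\mathcal C_j(\nu)}{B(\nu)S(\nu+jp)A(\nu+jp)}\right|<1 .
\]
Hence the winding number of $G$ along $c_k$ is the same for all good $k$ in a residue class modulo $p$. It equals
\[
\#\{\text{zeros of $B$ inside }c_k\}-\#\{\text{zeros of $A$ inside }c_k\}-\mathbf 1_M(k).
\]
In a class where it is negative, $A$ has a zero inside $c_k$ for every good $k\notin M$. In any other class, $B$ has a zero inside $c_k$ for every good $k\in M$.

Pass to a subsequence on which the fraction $\phi$ of classes of the first kind is constant. The disks bounded by the $c_k$ are disjoint. By (i), their union contains at most $(d_1+o(1))n$ zeros of $A$ and at most $(d_2+o(1))n$ zeros of $B$. So (iv) gives $d_1\ge\phi(1-\varrho)$ and $d_2\ge(1-\phi)\varrho$.
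\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}
It suffices to argue along a subsequence on which $Q_N(y)$ converges, say to $Q_*$, and $N^{-1}\log|\sigma_j(NE)|\to w_j$ for $j=1,2,3$. By Lemma~\ref{lem:growth} such subsequences exist, with each $w_j$ subharmonic on $\C$ or identically $-\infty$. Put
\[
\omega_1:=w_1+\tfrac12h,\qquad\omega_{2,3}:=w_{2,3}-\tfrac12h,\qquad \Phi:=\max_j(w_j-u_j)=\max_j(\omega_j-\tfrac12b_j).
\]
By \eqref{eq:Stokes},
\begin{equation}\label{eq:tropical}
\text{at every point, the maximum of $\omega_1,\omega_2,\omega_3$ is attained at least twice.}
\end{equation}
We may assume $\Phi\not\equiv-\infty$. The function $\Phi$ is upper semicontinuous on $\overline{\D_R}$, and Lemma~\ref{lem:growth} gives $\Phi\le\eta+C(1+Q_*)R^{-1/2}$ on the boundary. We shall show that $\Delta\Phi\ge0$. The maximum principle and Hartogs' lemma then give the proposition.

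Since $b_3=\max(-b_1,-b_2)$, the function $\Phi$ is a difference of subharmonic functions. Thus $\Delta\Phi$ is a measure.

\subsubsection*{Away from the real axis}
Suppose that on an open set $v_k\equiv0$, and that $u_i,u_j$ are harmonic, where $\{i,j,k\}=\{1,2,3\}$. There $b_k=\max(b_i,b_j)$, so \eqref{eq:tropical} gives $\Phi=\max(w_i-u_i,w_j-u_j)$, which is subharmonic. By (A1) this applies wherever $v_3$ vanishes locally, since then $u_1=-u_2$. By (A2) it applies in $\D_R^+$ outside a discrete set. That set is removable because $\Phi$ is bounded above.

This settles the detached case. It also settles neighborhoods of real points with $\gamma\ne0$. From now on, assume that $M_N$ is regular and that \eqref{eq:reflect} holds.

\subsubsection*{The singular part on the real axis}
We have $\Phi\ge\max(w_1+u_2,w_2+u_1)-v_3$, with equality on $\R$. The maximum is subharmonic, and $0\le v_3\le\pi(\Im E)^+$. Lemma~\ref{lem:tangent}(1) gives $\Delta\Phi|_\R\ge-\pi\,\dd t$. It therefore remains to prove $[\Phi]\ge0$ at almost every $t$ with $\gamma(t)=0$.

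Fix such a point $t$, so that all $b_j(t)=0$. We may assume that Lemma~\ref{lem:tangent}(2) applies at $t$ to all functions involved that are not identically $-\infty$. We may also assume that $t$ is a Lebesgue point of $\rho$, that $[h]=2\pi\rho(t)$, and that (R2) holds at $t$.

If one $\omega_k(t)$ is smaller than the other two, then by upper semicontinuity and \eqref{eq:tropical} the other two functions agree on a set of density one at $t$. In that case they have the same tangent.

\subsubsection*{The case $\omega_1(t)\ne\omega_2(t)$}
Suppose that $\omega_1(t)<\omega_2(t)$. Then $\omega_2^\bullet=\omega_3^\bullet$ and $\Phi(t)=\omega_2(t)$. Using $b_1=\max(-b_2,-b_3)$, we obtain
\[
\Phi^\bullet\ge\omega_2^\bullet+\tfrac12b_1^\bullet=w_2^\bullet+u_1^\bullet .
\]
Hence $[\Phi]\ge0$. If $\omega_2(t)<\omega_1(t)$, the same argument gives $\Phi^\bullet\ge w_1^\bullet+u_2^\bullet$.

\subsubsection*{The case $\omega_1(t)=\omega_2(t)$}
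Suppose, for a contradiction, that $[\Phi]<0$. The inequality $\Phi\ge\frac12(w_1+w_2-v_3)$ is an equality at $t$. It forces $v_3^\bullet(\ii)>0$. Hence $v_1^\bullet(\ii)=v_2^\bullet(\ii)=0$ and $b_1^\bullet(\ii)=b_2^\bullet(\ii)$. Put $\varrho:=\rho(t)$. Taking tangents in \eqref{eq:reflect} now gives
\[
[u_1]=\tfrac12\big(b_2^\bullet(\ii)-\gamma^\bullet(-\ii)\big)-\pi\varrho\le\pi(1-\varrho),\qquad
[u_2]=\tfrac12\big(b_1^\bullet(\ii)+\gamma^\bullet(-\ii)\big)+\pi\varrho\le\pi\varrho .
\]
For $j=1,2$ we have $\Phi\ge w_j-u_j$ with equality at $t$, so $[w_j]<[u_j]$. With $d_j:=[w_j]/2\pi$, this yields
\begin{equation}\label{eq:few}
0\le d_1<\tfrac12(1-\varrho),\qquad 0\le d_2<\tfrac12\varrho .
\end{equation}
In particular $0<\varrho<1$.

If $\omega_3(t)<\omega_1(t)$, then $\omega_1^\bullet=\omega_2^\bullet$, and we let $\kappa$ be any number larger than $2\pi(d_1+d_2)$.

Otherwise all three values $\omega_j(t)$ agree. The inequalities $\Phi\ge\frac12(\omega_1+\omega_3-v_2)$ and $\Phi\ge\frac12(\omega_2+\omega_3-v_1)$ are then equalities at $t$. Hence
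\[
0>2[\Phi]\ge\max\big(\omega_1^\bullet(\ii),\omega_2^\bullet(\ii)\big)+\omega_3^\bullet(\ii)+\omega_1^\bullet(-\ii)+\omega_2^\bullet(-\ii).
\]
Equivalently,
\[
\kappa:=\min\big(\omega_1^\bullet(\ii),\omega_2^\bullet(\ii)\big)-\omega_3^\bullet(\ii)>2\pi(d_1+d_2).
\]
The tangents inherit \eqref{eq:tropical} and are linear on $\C_+$. Therefore $\omega_1^\bullet=\omega_2^\bullet$ and $\omega_3^\bullet=\omega_2^\bullet-\kappa\Im z$ on $\C_+$.

In either situation, choose $\varepsilon>0$ with $\kappa>2\pi(d_1+d_2+4\varepsilon)$. Then choose $p$ for which the double limit in (R2) is less than $\varepsilon$. Write $w_j^\bullet(z)=\Re(c_jz)$ on $\C_+$ for $j=1,2$. Since $\omega_1^\bullet=\omega_2^\bullet$ there, $h^\bullet(z)=\Re((c_2-c_1)z)$ on $\C_+$. With $\nu_0:=\lfloor Nt\rfloor$, define
\begin{gather*}
A(\nu):=\sigma_1(\nu_0+\nu)\ee^{-Nw_1(t)-c_1\nu},\qquad B(\nu):=\sigma_2(\nu_0+\nu)\ee^{-Nw_2(t)-c_2\nu},\\
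\widetilde S(\nu):=S(\nu_0+\nu)\ee^{-Nh(t)-(c_2-c_1)\nu}.
\end{gather*}
As $w_2(t)=w_1(t)+h(t)$, relation \eqref{eq:Stokes} gives $B-\widetilde SA=\sigma_3(\nu_0+\nu)\ee^{-Nw_2(t)-c_2\nu}$.

Take $n=rN$, and let first $N\to\infty$ and then $r\downarrow0$. In this iterated limit, $A,B,\widetilde S$ satisfy hypotheses (i)--(iv) of Lemma~\ref{lem:rigid}. Indeed, (i) is the definition of the tangents, (iii) is the choice of $p$, and (iv) is (R1). Hypothesis (ii) follows from Hartogs' lemma; when $\omega_3(t)<\omega_1(t)$, its left side tends to $-\infty$. By a diagonal argument the hypotheses hold for $n=r_NN$, provided $r_N\to0$ slowly enough. The conclusion of Lemma~\ref{lem:rigid} contradicts \eqref{eq:few}. \qed

\section{Asymptotic formul\ae\ for the Wronskians}\label{sec:W}

We begin with a remark on compactness. Write
\begin{equation}\label{eq:split}
U_N(y)=\int\log\frac{|y-a|}{\max(1,|a|)}\,\dd\mu_N(a)+c_N,\qquad c_N:=\int\log^+|a|\,\dd\mu_N(a)\ge0 .
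\end{equation}
The first term is locally bounded above and has mean zero on the unit circle, so it is precompact in $\loc$. Hence, if $(U_N-U)^+\to0$ locally in measure for some finite function $U$, then $c_N$ is bounded. In that case $U_N$ is precompact in $\loc$ and $\mu_N$ is tight.

\subsection{Regular sequences}\label{sec:regular}
Here we prove all of Theorem~\ref{thm:main} except that $\mu_\rho$ determines $\Omega_\rho$. We build $M_N$ one degree at a time, along the profiles
\[
\rho_s:=(1-s)\mathbf 1_{(-\infty,0)}+s\rho,\qquad0\le s\le1 .
\]
Order the degrees $n$ by increasing fractional part of $nJ_N/N$, where $J_N\to\infty$ and $J_N=o(N)$. Let $M_N^k$ be the Maya diagram with the first $k$ degrees $n_1,\dots,n_k$.

For each $p$, the convergence in (R1) is uniform over subintervals of $[0,L]$. Choose $J_N$ to grow so slowly that, for each $p$, the maximal error multiplied by $J_N$ tends to zero. The degrees of $M_N^k$ are those of $M_N$ in a union of $O(J_N)$ evenly spaced intervals, up to $O(J_N)$ exceptions. It follows that $M_N^{k_N}$ is regular with profile $\rho_s$ whenever $k_N/\ell\to s$.

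Let $Q_N$ refer to this ordering. Fix $y$ and a subsequence along which $Q_N(y)\le K$. By \eqref{eq:ratio} and \eqref{eq:crude}, the numbers
\[
r_{N,k}:=N^{-1}\log\big|P_{M_N^k}(y)/P_{M_N^{k-1}}(y)\big|
\]
are uniformly bounded. Along a further subsequence, $N^{-1}\sum_{k\le s\ell}r_{N,k}$ therefore converges uniformly to a Lipschitz function $G(s)$. We have $G(0)=0$ and $G(1)=\lim U_N(y)$.

Fix $s\in(0,1)$ and a map that is admissible for $\rho_s$. Mark the associated functions with a superscript $s$. On the real axis $u_1^s=-u_2^s=-\frac12(h^s+\gamma^s)$. So \eqref{eq:ratio} and Proposition~\ref{prop:compare} show that, whenever $k/\ell\to s$,
\[
\limsup\big|r_{N,k}-\tfrac14\Re(y^2)-u_1^s(n_k/N)\big|\le\eta+C(1+K)R^{-1/2}.
\]
Now sum over $s\ell<k\le(s+\delta)\ell$. The measure $N^{-1}\sum\delta_{n_k/N}$ over this range tends to $\delta\rho\mathbf 1_{[0,L]}\,\dd t$. Letting $N\to\infty$ and then $\delta\downarrow0$, we find that wherever $G$ is differentiable,
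\begin{equation}\label{eq:G}
\left|G'(s)-\frac m4\Re(y^2)+\frac12\int_0^L(h^s+\gamma^s)\rho\,\dd t\right|\le m\big(\eta+C(1+K)R^{-1/2}\big).
\end{equation}

Take for the admissible map a minimizer of \eqref{eq:I}, so that $\eta=0$. The function $s\mapsto I_R(\rho_s;y)$ is a minimum of affine functions and is finite for all real $s$. It is thus concave and locally Lipschitz, with derivative $-2\pi\int_0^L\gamma^s\rho\,\dd t$ for almost every $s$. Also $-\frac12\int_0^1\!\int_0^Lh^s\rho\,\dd t\,\dd s=c_\rho$. Integrating \eqref{eq:G} and letting $R\to\infty$ shows that the limit in \eqref{eq:U} exists and that $G(1)$ equals the right side of \eqref{eq:U}. Call this value $U_\rho(y)$.

We have shown that $U_N(y)\to U_\rho(y)$ along every subsequence on which $Q_N(y)$ is bounded. By Lemma~\ref{lem:Q} and Fatou's lemma, such subsequences exist for almost every $y$. On a bounded set, the area of $\{Q_N>K\}$ is $O(1/K)$. Hence $U_N\to U_\rho$ locally in measure. The remark following \eqref{eq:split} upgrades this to convergence in $\loc$ and gives tightness of $\mu_N$. Since $|\lambda|/N^2\to\mathcal A$, the limit has mass $\mathcal A$.

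Two profiles with the same Young domain are translates of each other, and translating a Maya diagram does not change $W_\lambda$. So $\mu_\rho$ depends only on $\Omega_\rho$.

We record one more consequence of \eqref{eq:G}. Call $f:\C\to\mathbb T$ a \emph{global solution} for $(\rho,y)$ if it is admissible on every large disk and $f-g\to0$ at infinity. For almost every $y$ at which global solutions exist for all $\rho_s$, letting $R\to\infty$ in \eqref{eq:G} gives
\begin{equation}\label{eq:Uglobal}
U_\rho(y)=\frac m4\Re(y^2)+c_\rho-\frac12\int_0^1\!\!\int_0^L\gamma^s(t;y)\rho(t)\,\dd t\,\dd s .
\end{equation}

\subsection{Arbitrary sequences}
\begin{lemma}\label{lem:exchange}
Let $M_N$ and $M_N'$ have profile $\rho$ and equally many degrees, and let $U_N,U_N'$ be their potentials. If $M_N'$ is regular, then $(U_N-U_N')^+\to0$ locally in measure. Without regularity, the same holds on any open set of $y$ for which a detached global solution exists.
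\end{lemma}

\begin{proof}
Let $\mathcal V(M):=\prod_{i<j}|n_j-n_i|$. Up to sign, $\mathcal V(M)P_M$ is the Wronskian of the polynomials $N^{-n_i/2}\He_{n_i}(\sqrt Ny)$. For $a\in M'\setminus M$ and $b\in M\setminus M'$, let $M'_{ab}$ be $M'$ with $a$ replaced by $b$. Cramer's rule gives, for suitable signs,
\begin{equation}\label{eq:Cramer}
\frac{\mathcal V(M)P_M}{\mathcal V(M')P_{M'}}=\pm\det\left(\pm\frac{\mathcal V(M'_{ab})P_{M'_{ab}}}{\mathcal V(M')P_{M'}}\right)_{a,b}.
\end{equation}
Put $\varphi:=h-h_0$. Since the degrees are distinct integers with limiting density $\rho$, we have, uniformly in $a$ and $b$,
\[
\log\frac{\mathcal V(M)}{\mathcal V(M')}=o(N^2),\qquad \frac1N\log\frac{\mathcal V(M'_{ab})}{\mathcal V(M')}=\varphi(b/N)-\varphi(a/N)+o(1).
\]
By \eqref{eq:ratio}, $P_{M'_{ab}}/P_{M'}=N^{1/2}\sigma_1^{M'\setminus\{a\}}(b)\,\sigma_2^{M'}(a)$.

Let $Q^{(a)}$ be the function $Q$ for an ordering of $M'$ in which $a$ comes last. Apply Proposition~\ref{prop:compare} with a minimizer in the regular case, and with the detached solution otherwise. For fixed $R$ and $K$ we get
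\[
N^{-1}\log|P_{M'_{ab}}/P_{M'}|\le u_1(b/N)-u_1(a/N)+e_a .
\]
Here $e_a=2\eta+2C(1+Q^{(a)})R^{-1/2}+o(1)$, uniformly over those $a$ with $Q^{(a)}\le K$. For the other $a$, \eqref{eq:crude} allows $e_a=C'(1+Q^{(a)})$, with $C'$ independent of $K$ and $N$.

The sums of the continuous function $u_1+\varphi$ over the points $b/N$ and over the points $a/N$ differ by $o(N)$. Expanding \eqref{eq:Cramer} into its at most $\ell!$ terms therefore gives
\[
U_N(y)-U'_N(y)\le N^{-1}\sum_ae_a+o(1).
\]
Consider a subsequence on which $\widehat Q_N(y):=N^{-1}\sum_a(Q^{(a)})^{3/2}$ is bounded. Let $N\to\infty$, then $K\to\infty$, then $R\to\infty$. We obtain $\limsup(U_N(y)-U_N'(y))\le0$ along it. By Lemma~\ref{lem:Q}, $\widehat Q_N$ is bounded in $\loc$, and the lemma follows.
\end{proof}

Given any $M_N$, split $\Z_{\ge0}$ into blocks of length $\lfloor\sqrt N\rfloor$ and push the degrees in each block to its left end. The resulting $M_N'$ is regular by Proposition~\ref{prop:examples}(1). Lemma~\ref{lem:exchange}, Section~\ref{sec:regular}, and the remark following \eqref{eq:split} now give the precompactness and the bound $U\le U_\rho$ in Theorem~\ref{thm:all}. They also give tightness of $\mu_N$.

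\section{Explicit solutions in the exterior and interior domains}\label{sec:explicit}

Let $\tau:=-\rho'$, so that $\int\varphi\,\dd\tau=\varphi(0)+\int_0^L\rho\varphi'\,\dd t$. Define
\[
Z(\zeta):=2\int\sqrt{\zeta-t}\,\dd\tau(t),\qquad\zeta\in\C_+ .
\]
We shall need the condition
\begin{equation}\label{eq:arg}
-\tfrac12\pi<\arg Z'(z)<0 .
\end{equation}

For any profile, \eqref{eq:arg} holds when $\Im z\ge4L$. To see this, let $\varphi(t)$ be $\Re(z-t)^{-1/2}$ or $-\Im(z-t)^{-1/2}$. Then $\varphi>0$ and $|\varphi'|\le\frac32\varphi/|z-t|$. Hence $\int_0^L|\varphi'|\le(\ee^{3/8}-1)\varphi(0)<\varphi(0)$.

If $\rho$ is nonincreasing, then $\tau$ is a probability measure and \eqref{eq:arg} holds on all of $\C_+$. In this case $Z$ extends continuously to $\R$, where $Z=\sX+\ii\sY$. By \eqref{eq:arg}, $Z$ is injective on $\overline{\C_+}$, and $Z\sim2\sqrt\zeta$ at infinity. So $Z$ maps $\C_+$ conformally onto the part of the quadrant beyond the curve $Z(\R)$. That part is $\{\alpha(X)>\beta(Y)\}$.

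\subsection{The exterior solution}
\begin{lemma}\label{lem:ext}
Let $y=Z(\zeta)$ lie in the quadrant, where $\zeta\in\C_+$. Suppose that \eqref{eq:arg} holds for $\Im z\ge\Im\zeta$. Then there is a detached global solution, and for real $t$
\begin{equation}\label{eq:gammaext}
\gamma(t)=\Re\int_t^\zeta\frac{y-Z(z)}{\sqrt{z-t}}\,\dd z .
\end{equation}
\end{lemma}

\begin{proof}
With $k:=\sqrt{\zeta-E}$ and $k_t:=\sqrt{\zeta-t}$, put
\[
\Theta(E):=\Re\int\big[2kk_t-2(E-t)\log(k+k_t)+E-t\big]\,\dd\tau(t)-h(E).
\]
Then $\Theta+h$ is harmonic off the ray $\zeta+[0,\infty)$. The $\zeta$-derivative of the bracket is $2k/k_t$. Also $\Theta$ vanishes when $\zeta=E$, because $h(E)=\int h_0(E-t)\,\dd\tau(t)$. Hence for $E\in\C_+$, integrating along a segment,
\begin{equation}\label{eq:Theta}
\Theta(E)=2\Re\int_E^\zeta\sqrt{z-E}\,Z'(z)\,\dd z .
\end{equation}
The integral is $k^3$ times a holomorphic function of $E\in\C_+$. By \eqref{eq:arg}, that function has argument in $(-\frac12\pi,0)$ when $\Im E\ge\Im\zeta$. Consequently $\Theta>0$ on the horizontal ray to the left of $\zeta$, and $\Theta<0$ on the vertical ray above $\zeta$. On the ray to the right of $\zeta$, the boundary value from above is positive, and $\Theta$ continues across that ray as $-\Theta$.

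Define
\[
f:=\begin{cases}(\Theta^+,\Theta^-,0),&\Im E<\Im\zeta,\\
(\Theta^+,0,\Theta^-),&\Im E\ge\Im\zeta,\ \Re E\le\Re\zeta,\\
(0,\Theta^+,\Theta^-),&\Im E\ge\Im\zeta,\ \Re E>\Re\zeta .\end{cases}
\]
The signs just found show that $f$ is continuous and satisfies (A2), with the single exceptional point $\zeta$. For $\Im E<\Im\zeta$, the function $u_2=-u_1=\frac12(\Theta+h)$ is harmonic. Thus $f$ is admissible and detached.

For large $E$, the identity $E-t=k_t^2-k^2$ gives
\[
2\log(k+k_t)-\log(E-t)=\mp\ii\pi+2k_t/k+O(k^{-3}).
\]
Hence $\Theta=2\Re(yk)\mp\pi\Im E+O(|E|^{-1/2})$. The lower sign applies in the lower half-plane and in the half-strip $\Re E>0$, $0<\Im E<\Im\zeta$. The upper sign applies elsewhere. So $\Theta=-\theta+o(1)$ in that half-strip, and $\Theta=\theta+o(1)$ elsewhere. Since $\theta>0$ far out in both directions of the strip $0<\Im E<\Im\zeta$, we get $f-g\to0$. Finally, \eqref{eq:gammaext} follows from \eqref{eq:Theta} by integration by parts.
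\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:all}]
Let $\rho$ be nonincreasing. Lemma~\ref{lem:ext} applies at every point of the quadrant outside $\mathcal K_\rho$. There we may use Lemma~\ref{lem:exchange} with $M_N$ and $M_N'$ interchanged, which gives $U\ge U_\rho$. The statement about zeros then follows from tightness and Theorem~\ref{thm:hook}, proved below.
\end{proof}

\subsection{The interior solution}
\begin{lemma}\label{lem:int}
Let $\rho$ be nonincreasing, and let $\alpha:=\alpha(X)\le\beta:=\beta(Y)$. Put
\[
\gamma_1(E):=2\int_{-\infty}^\alpha\Re\sqrt{a-E}\;\sX'(a)\,\dd a,\qquad \gamma_2(E):=-2\int_\beta^\infty\Re\sqrt{E-b}\;\sY'(b)\,\dd b .
\]
Then there is a global solution with $\gamma=\gamma_1-\gamma_2$ on $\R$.
\end{lemma}

\begin{proof}
Both functions are nonnegative, continuous, symmetric under conjugation, and harmonic off $\R$. Moreover $\gamma_1=0$ on $[\alpha,\infty)$ and $\gamma_2=0$ on $(-\infty,\beta]$. Since $\sX'(a)=\int_{t'<a}(a-t')^{-1/2}\,\dd\tau(t')$, the density of $\Delta\gamma_1$ at $t$ is
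\[
2\int_{a<\min(\alpha,t)}\frac{\sX'(a)\,\dd a}{\sqrt{t-a}}\le2\pi\,\tau((-\infty,t)).
\]
Equality holds for $t\le\alpha$. Treating $\gamma_2$ in the same way gives
\begin{equation}\label{eq:Signorini}
\Delta\gamma_1\le2\pi(1-\rho)\,\dd t,\qquad\Delta\gamma_2\le2\pi\rho\,\dd t,
\end{equation}
with equality on $t<\alpha$ and on $t>\beta$ respectively. For $a<t$ and $s>0$ we have $\Re\sqrt{a-t-\ii s}<s/(2\sqrt{t-a})$. Therefore
\begin{equation}\label{eq:vertical}
\gamma_1(t+\ii s)<\pi s\,\tau((-\infty,t))\quad(t\ge\alpha),\qquad\gamma_2(t+\ii s)<\pi s\,\tau((t,\infty))\quad(t\le\beta).
\end{equation}

Write $\Pi:=\pi|\Im E|$ and $\Theta:=\gamma_1+\varsigma\gamma_2-\Pi$. Choose $t_0\in[\alpha,\beta]$. Define $f$ by \eqref{eq:g}, with $\Theta$ in place of $\theta$ and $\Re E-t_0$ in place of $\Re E$. By \eqref{eq:vertical}, $\Theta<0$ on the vertical ray above $t_0$. So $f$ extends continuously to $\C$ and satisfies (A2). Since $\Theta=\theta+O(|E|^{-1/2})$, we have $f-g\to0$.

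Condition (A1) needs to be checked only near real points $t$. We have the following inequalities, each of which is an equality on the indicated part of $\R$:
\[
\begin{aligned}
b_1&\ge\Pi-\gamma_1-\varsigma\gamma_2&&(t<\beta),&\qquad b_1&\ge\gamma_2+\varsigma(\gamma_1-\Pi)&&(t>\beta),\\
b_2&\ge\gamma_1-\Pi+\varsigma\gamma_2&&(t<\alpha),& b_2&\ge-\gamma_2-\varsigma(\gamma_1-\Pi)&&(t>\alpha).
\end{aligned}
\]
In each case the term containing $\varsigma$ is harmonic near $t$, by odd reflection. By \eqref{eq:Signorini}, the right sides in the first row have Laplacian at least $2\pi\rho\,\dd t$. Those in the second row have Laplacian at least $-2\pi\rho\,\dd t$. So $u_1$ and $u_2$ satisfy the sub-mean inequality at real points. The points $\alpha$ and $\beta$ are removable.

Finally, the first left side in \eqref{eq:reflect} equals $-2\gamma_2$ where $v_2=0$, and $2(\gamma_1-\Pi)$ where $v_2>0$. The second, after subtracting $2\Pi$, equals $-2\gamma_1$ where $v_1=0$, and $2(\gamma_2-\Pi)$ where $v_1>0$. These are nonpositive by \eqref{eq:vertical}.
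\end{proof}

\subsection{Proof of Theorem~\ref{thm:hook}}
All the profiles $\rho_s$ are nonincreasing, so \eqref{eq:Uglobal} holds almost everywhere in the quadrant. A subscript $s$ will refer to $\rho_s$. Put
\[
(a_s,b_s):=\begin{cases}(\alpha_s(X),\beta_s(Y)),&\alpha_s(X)\le\beta_s(Y),\\ (Z_s^{-1}(y),Z_s^{-1}(y)),&\text{otherwise.}\end{cases}
\]
These points of $\overline{\C_+}$ depend continuously on $(s,y)$, because $Z_s$ is injective on $\overline{\C_+}$. When $\zeta$ is real, \eqref{eq:gammaext} reduces to $\gamma_1-\gamma_2$. So $\gamma^s(t;y)$ is continuous across the curve $Z_s(\R)$. Differentiating the formul\ae\ of Lemmas~\ref{lem:ext} and \ref{lem:int} gives, on both sides of that curve,
\begin{equation}\label{eq:dgamma}
\partial_X\gamma^s=2\Re\sqrt{a_s-t},\qquad\partial_Y\gamma^s=-2\Im\sqrt{b_s-t}.
\end{equation}

To integrate over $s$, introduce
\[
K_s(z):=\frac23\int(z-t)^{3/2}\,\dd\tau_s(t)-\frac12yz .
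\]
Then
\[
K_s'=\tfrac12(Z_s-y),\qquad\partial_sK_s=-\int_0^L\rho(t)\sqrt{z-t}\,\dd t .
\]
By \eqref{eq:arg}, $\Re K_s$ is convex in $\Re z$ and concave in $\Im z$ on $\overline{\C_+}$. The point $a_s$ is a saddle point. This is clear if $a_s\in\C_+$. If $a_s=\alpha_s$, the horizontal derivative vanishes, and the vertical derivative is $\frac12(Y-\sY_s(\alpha_s))\le0$ because $\alpha_s\le\beta_s$.

The saddle inequalities place the difference quotient of $\Re K_s(a_s)$ between $s$ and $s'$ between the values of $\Re\partial_sK_s$ at $\Re a_s+\ii\Im a_{s'}$ and at $\Re a_{s'}+\ii\Im a_s$. Hence
\[
\frac{\dd}{\dd s}\Re K_s(a_s)=-\int_0^L\rho(t)\Re\sqrt{a_s-t}\,\dd t .
\]
The same argument applies to $\Im K_s$ at $b_s$, with convexity and concavity interchanged. At $s=0$ we have $a_0=b_0=y^2/4$ and $K_0(y^2/4)=-y^3/24$. So \eqref{eq:Uglobal} and \eqref{eq:dgamma} yield
\begin{equation}\label{eq:gradU}
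\partial_XU_\rho=\Re\Big(\frac{my}2+\frac{y^3}{24}+K_1(a_1)\Big),\qquad
\partial_YU_\rho=-\Im\Big(\frac{my}2+\frac{y^3}{24}+K_1(b_1)\Big).
\end{equation}

Where $\alpha<\beta$, the quantity $\Re K_1(\alpha)$ depends on $X$ alone. It is a Legendre transform, with derivative $-\alpha/2$. Likewise $\Im K_1(\beta)$ depends on $Y$ alone, with derivative $-\beta/2$. Therefore $\Delta U_\rho=\frac12(\beta-\alpha)$ there, which is the asserted density.

The total mass of this density over the four quadrants is
\[
\frac1\pi\iint_{X,Y>0}(\beta-\alpha)^+\,\dd X\,\dd Y=\frac1\pi\int\sX(t)\sY(t)\,\dd t=\mathcal A .
\]
The last equality uses \eqref{eq:XY} and $\int_a^b((t-a)(b-t))^{-1/2}\,\dd t=\pi$. Since $\mu_\rho$ is a positive measure of mass $\mathcal A$, it has no other part. \qed

\subsection{Recovery of the shape}
We now complete the proof of Theorem~\ref{thm:main}. Let $\rho$ be any profile. Take $|y|$ large with $|\arg y-\frac\pi4|<\frac\pi8$. The equation $Z_s(\zeta)=y$ then has a solution $\zeta_s\sim y^2/4$ that is analytic in $s$ and $y$ and satisfies $\Im\zeta_s\ge4L$. Lemma~\ref{lem:ext} applies for every $s$, and $K_s'(\zeta_s)=0$. So \eqref{eq:gradU} holds with $a_1=b_1=\zeta_1$, and one more differentiation gives
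\[
\frac{\dd}{\dd y}\big(\partial_XU_\rho-\ii\partial_YU_\rho\big)=\frac{y^2}8-\frac{\zeta_1(y)-m}2 .
\]
By \eqref{eq:split}, $\mu_\rho$ determines $U_\rho$ up to a constant. Hence it determines $\zeta_1(y)-m$, and also the inverse function
\[
Z(\zeta+m)=2\sqrt\zeta-\int\frac{\rho(t+m)-\mathbf 1_{(-\infty,0)}(t)}{\sqrt{\zeta-t}}\,\dd t .
\]
The expansion at infinity gives all moments of the compactly supported numerator. These determine $\rho$ up to translation, and so they determine $\Omega_\rho$. \qed

\appendix

\section{Regular sequences: Proof of Proposition~\ref{prop:examples}}\label{app:examples}

(1) The number of $n\in M_N$ with $n+1\notin M_N$ exceeds the number of distinct parts by one. So (R2) holds with $p=1$. Also $M_N$ and $M_N+1$ differ in $o(N)$ places, so all residue classes have the same limiting density. This is (R1). For existence, split $\Z_{\ge0}$ into blocks of length $\lfloor\sqrt N\rfloor$. Fill each block from the left in proportion to the mean of $\rho$ over the rescaled block.

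(2) Take $\ell=\lceil mN\rceil$. Since $\mathsf c(t)-\mathsf r(t)=t-m$, counting boxes on diagonals gives
\[
\#\{n\in M_N:n\ge k\}=\lfloor\vartheta_k\rfloor,\qquad\vartheta_k:=N\,\mathsf r\big(m+(k-\ell)/N\big).
\]
Thus $k\in M_N$ exactly when the fractional part of $\vartheta_k$ is less than $\vartheta_k-\vartheta_{k+1}$.

Let $t$ be a Lebesgue point of $\rho$, and let $k=\lfloor Nt\rfloor$. For bounded $j$ we have $\vartheta_{k+j}=\vartheta_k-j\rho(t)+o(1)$. Fix $p$, consider the window $k,\dots,k+J$, and let first $N\to\infty$ and then $J\to\infty$. If $\rho(t)$ is irrational, the orbits of the rotation by $p\rho(t)$ are equidistributed, uniformly in the starting point. Hence $M_N$ occupies a proportion $\rho(t)$ of each residue class in the window. Moreover, the proportion of $n$ with $\mathbf 1_{M_N}(n)\ne\mathbf 1_{M_N}(n+p)$ is at most $2\operatorname{dist}(p\rho(t),\Z)$. If $\rho(t)\in\{0,1\}$ the same conclusions hold, because $\mathbf 1_{M_N}$ is constant on the window with at most one exception.

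Integrating over $t$ by bounded convergence gives (R1). It also bounds the double limit in (R2) by $2\operatorname{dist}(p\rho(t),\Z)$ at Lebesgue points. The infimum of this over $p$ is zero.

(3) Doubling replaces $M$ by $\{2n,2n+1:n\in M\}$. This preserves (R1), and it preserves (R2) with $2p$ in place of $p$. \qed

\section{Tangents of potentials: Proof of Lemma~\ref{lem:tangent}}\label{app:tangent}

(1) Let $\varphi$ be a test function on the interval. By the Riesz decomposition, $s\mapsto\int\varphi(t)w(t+\ii s)\,\dd t$ is continuous. Its second derivative is a measure whose atom at $s=0$ is $\int_\R\varphi\,\Delta w$. That atom is the jump of the first derivative, which proves the claim.

(2) By the Riesz decomposition and reflection, it suffices to treat $w(E)=\int\log|E-\zeta|\,\dd\mu(\zeta)$, where $\mu\ge0$ has compact support in $\overline{\C_+}$.

In the lower half-plane, $\int(E-\zeta)^{-1}\,\dd\mu(\zeta)$ has nonnegative imaginary part. So it has a finite nontangential limit at almost every real $t$. Also $w(t-\ii s)\downarrow w(t)$ as $s\downarrow0$. At such a point $t$, the rescaled functions therefore converge to a linear function, locally uniformly in the open lower half-plane. Since $w(t'+\ii s)\le w(t'-\ii s')$ whenever $|s|\le s'$, they are locally bounded above on $\C$. Hence they are precompact in $\loc$.

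By differentiation of measures, for almost every $t$ their Laplacians converge to a constant multiple of length on $\R$. The constant is the density at $t$ of the absolutely continuous part of $\Delta w|_\R$. A subharmonic function on $\C$ is determined by its Laplacian and its values on the lower half-plane. So the limit is unique and has the stated form. \qed

\end{document}
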